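\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\title{Subspace matchings, heavy hyperplanes, and the Erd\H{o}s matching conjecture for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1965 Erd\H{o}s conjectured that a largest $k$-uniform hypergraph without $s+1$ disjoint edges is either a clique or a cover. The vector space version predicts that, for $n\ge(s+1)k$, a family of $k$-dimensional subspaces of $\mathbb F_q^n$ in which no $s+1$ members have a direct sum has size at most
$\max\{\qb{(s+1)k-1}{k},\ \qb nk-q^{sk}\qb{n-s}{k}\}$.
We prove this for all $n$, $k$ and $s$ over every finite field with at least $7$ elements. Over the four remaining fields we prove it for all but finitely many triples $(n,k,s)$. The proof relates the problem to the expected number of linear relations among random members of the family. We also obtain a stability theorem: for $k,s\ge2$ and large $q^{sk}$, every nearly extremal family is contained in one of the two constructions.
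\end{abstract}

\section{Introduction}

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$. How many $k$-dimensional subspaces of $V$ can we choose so that no $s+1$ of them have a direct sum? There are two natural constructions. A \emph{clique} consists of all $k$-dimensional subspaces of a fixed space of dimension $(s+1)k-1$. A \emph{cover} consists of all $k$-dimensional subspaces that intersect a fixed $s$-dimensional space nontrivially. In terms of Gaussian binomial coefficients, the larger of the two has size
\[
M(n,s)=\max\left\{\qb{(s+1)k-1}{k},\ \qb nk-q^{sk}\qb{n-s}{k}\right\}.
\]
Up to bounded factors the two terms are $q^{k(sk-1)}$ and $q^{s-1+(k-1)(n-k)}$. So the clique is better for small $n$, and the cover takes over around $n=(s+1)k+s-1$.

For subsets in place of subspaces, Erd\H{o}s \cite{erdos} conjectured that the better of the corresponding two constructions is always optimal. Alon, Huang and Sudakov \cite{ahs} connected his conjecture with the Manickam--Mikl\'os--Singhi problem on nonnegative $k$-sums and with the probabilistic conjectures of Feige and Samuels. Proofs of these three other conjectures appeared in 2026 \cite{fanchen,wenlv,fu,niewei,ling}. The matching conjecture has proved harder. Among other cases, it is known for $k=3$ \cite{frankl3}, for $n\ge(2s+1)k-s$ \cite{frankl}, for $n\ge\frac53sk-\frac23s$ and large $s$ \cite{fk}, and for $s$ large in terms of $k$ \cite{csw}. It is open in general. The difficult range is the one in which the two constructions compete.

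Call a collection of nonzero subspaces a \emph{matching} if their sum is direct, and let $\nu(\F)$ be the size of a largest matching in a family $\F$. Like the problem of nonnegative sums (see \cite{css}), the problem of Erd\H{o}s has a natural analogue for subspaces.

\begin{conj}\label{conj}
Let $n\ge(s+1)k$. Every family $\F$ of $k$-dimensional subspaces of $\mathbb F_q^n$ with $\nu(\F)\le s$ satisfies $|\F|\le M(n,s)$.
\end{conj}

The case $k=1$ is trivial. The case $s=1$ is the Erd\H{o}s--Ko--Rado theorem for vector spaces \cite{hsieh,gk,fw}: for $n\ge2k$, a family in which any two members intersect nontrivially has size at most $\qb{n-1}{k-1}$. For $k=2$ the matching number is described by the min-max theorem of Lov\'asz \cite{lovasz}. As we recall it, Conjecture \ref{conj} was put forward by Feng, Shangguan, Yang and Zhang \cite{fsyz}, who proved it for $k=2$, for $n=(s+1)k$, and for large $n$. We quote that paper from memory, and nothing below depends on it. A different analogue, which forbids $s+1$ members with pairwise trivial intersections, was studied by Ihringer \cite{ihringer}.

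Our main result covers the whole range of parameters, including the transition between the two constructions.

\begin{thm}\label{main}
If $q\ge7$, then Conjecture \ref{conj} holds for all $n$, $k$ and $s$. If $q\le5$, then it holds for all but finitely many triples $(n,k,s)$.
\end{thm}

Most results for sets rely on shifting, which is not available for subspaces. Instead we first split off the members that can be replaced by smaller subspaces, and show that a random vector of a random remaining member is well spread. If there is no matching of size $s+1$, then $s+1$ random members always satisfy a linear relation. Counting these relations produces a hyperplane that contains a substantial part of the family, and induction shows that no such hyperplane exists.

The theorem of Hilton and Milner \cite{hm} says that an intersecting family of sets which is nearly as large as a star must be contained in a star. We prove a statement of this type for both constructions simultaneously. It also supplies the second half of Theorem \ref{main}.

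\begin{thm}\label{stability}
There is an absolute constant $C$ with the following property. Let $k,s\ge2$, $q^{sk}\ge C$ and $n\ge(s+1)k$. If $\F$ is a family of $k$-dimensional subspaces of $\mathbb F_q^n$ with $\nu(\F)\le s$ and $|\F|>0.99\,M(n,s)$, then $\F$ is contained in a clique or in a cover.
\end{thm}

These theorems do not settle the conjecture of Erd\H{o}s for sets, and they leave finitely many cases of Conjecture \ref{conj} undecided.

Section \ref{cores} contains a short proof of Conjecture \ref{conj} for all fields when $n\ge(s+1)k+s+2$. In Section \ref{moments} we develop the counting argument and prove the conjecture for $q\ge7$. Section \ref{himi} is devoted to Theorem \ref{stability}, and we close with some remarks and open problems.

\section{Subspace matchings and small cores}\label{cores}

From now on $k,s\ge2$. A $j$-\emph{space} is a subspace of dimension $j$, and a \emph{point} is a $1$-space. Two subspaces \emph{meet} if their intersection is nonzero. Write $[a]=(q^a-1)/(q-1)$ and $M=M(n,s)$, and put
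\[
m=sk,\qquad n=m+k+r,\qquad D=m+k-1,\qquad Q=q^{k(m-1)},\qquad \sigma=\qb{n-1}{k-1}.
\]
Thus $r\ge0$, a clique lives in a $D$-space, and $\sigma$ is the number of $k$-spaces through a point. Let $\theta=q/(q-1)$ and $\gamma=\prod_{i\ge1}(1-q^{-i})^{-1}$. Then $\gamma<4$ for all $q$, and $\gamma<1.2$ for $q\ge7$. We shall use the estimates
\[
q^{a-1}\le[a]<\theta q^{a-1},\qquad \frac{[a]}{[b]}\le q^{a-b}\quad(a\le b),\qquad
q^{j(N-j)}\le\qb Nj\le\gamma q^{j(N-j)} .
\]
In particular $Q\le\qb Dk\le M$, and
\begin{equation}\label{links}
\qb{n-a}{k-a}\le q^{-(a-1)(m+r)}\sigma\qquad(1\le a\le k).
\end{equation}
If $T$ is a $t$-space, then every $j$-space of $V/T$ is the image of exactly $q^{tj}$ of the $j$-spaces that do not meet $T$. Hence $\qb Nj\ge q^{tj}\qb{N-t}{j}$.

By inclusion-exclusion over the points of an $s$-space and \eqref{links}, a cover has at least $[s]\sigma-\binom{[s]}2q^{-m-r}\sigma$ members. Therefore
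\begin{equation}\label{coversize}
(1-\omega)[s]\sigma\le\qb nk-q^{sk}\qb{n-s}k\le M,\qquad\text{where }\ \omega=q^{s-1-m-r}.
\end{equation}

Our first lemma adapts the peeling procedure of Kupavskii and Zakharov \cite{kz} to subspaces. The branching argument in its proof goes back to Erd\H{o}s and Lov\'asz \cite{el}.

\begin{lemma}\label{peeling}
Let $\F$ be a family of $k$-spaces with $\nu(\F)\le s$. There are families $\K_1,\dots,\K_k$, where $\K_a$ consists of $a$-spaces and $\K_k\subseteq\F$, with the following properties.
\begin{itemize}
\item[(i)] Every member of $\F$ contains a member of some $\K_a$.
\item[(ii)] The points in $\K_1$ span a space of dimension at most $s$.
\item[(iii)] Let $a\ge2$ and $0\le i\le j\le a$. For every $i$-space $T$ there is a collection of at most $[sa]^{j-i}$ subspaces of dimension $j$ such that each member of $\K_a$ containing $T$ contains one of them.
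\end{itemize}
\end{lemma}

\begin{proof}
Start with $\mathcal S=\F$ and run through $a=k,k-1,\dots,2$. At the beginning of stage $a$, the family $\mathcal S$ consists of nonzero subspaces of dimension at most $a$, and $\nu(\mathcal S)\le s$. Suppose that some nonzero $T$ is properly contained in a member of $\mathcal S$ and satisfies $\nu(\mathcal S\cup\{T\})\le s$. Then add $T$ to $\mathcal S$ and delete all members that properly contain it. This lowers the sum of the dimensions of the members, so after finitely many steps no such $T$ is left. At that moment move all $a$-spaces from $\mathcal S$ to $\K_a$. After the last stage put $\K_1=\mathcal S$. Properties (i) and (ii) are clear, and $\K_k\subseteq\F$ since no $k$-space is ever added.

For (iii), consider $\mathcal S$ just before $\K_a$ is removed from it, and let $T$ be properly contained in a member of $\K_a$. If $T\ne0$, then $T$ forms a matching with some $s$ members of $\mathcal S$, and we let $W$ be the sum of these $s$ members. If $T=0$, let $W$ be the sum of a maximal matching in $\mathcal S$. In both cases $\dim W\le sa$, $W\cap T=0$, and every member of $\mathcal S$ meets $W$. So each member of $\K_a$ containing $T$ contains $T+x$ for one of the at most $[sa]$ points $x$ of $W$. Induction on $j-i$ gives (iii).
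\end{proof}

The members of $\F$ that contain a point of $\K_1$ are handled by the next lemma. Put $\beta=q^{-1}+q^{-r-1}$.

\begin{lemma}\label{points}
Suppose that $\nu(\F)\le s$ and that $\F$ is not contained in a cover. Then at most $\beta[s]\sigma$ members of $\F$ meet any given $s$-space $U$.
\end{lemma}

\begin{proof}
Choose $A\in\F$ that does not meet $U$. Call a point \emph{heavy} if it lies in more than $\tau=[m]\qb{n-2}{k-2}$ members of $\F$. Suppose that $U$ is spanned by heavy points $x_1,\dots,x_s$. We choose members $B_i\supseteq x_i$ one at a time, so that $B_i$ does not meet
\[
W_i=A+B_1+\dots+B_{i-1}+x_{i+1}+\dots+x_s .
\]
This is possible because $W_i$ has dimension at most $m$ and does not contain $x_i$, so at most $\tau$ of the $k$-spaces through $x_i$ meet it. Then $A,B_1,\dots,B_s$ is a matching, a contradiction.

Hence all heavy points of $U$ lie in a hyperplane of $U$. By \eqref{links} we have $\tau\le q^{-r}\sigma/(q-1)$. The number of members meeting $U$ is therefore at most
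\[
[s-1]\sigma+q^{s-1}\tau\le\frac{q^{s-1}+q^{s-1-r}-1}{q^s-1}\,[s]\sigma\le\beta[s]\sigma .\qedhere
\]
\end{proof}

By Lemma \ref{peeling}(iii), $|\K_a|\le[sa]^a$ for $a\ge2$. So if $\nu(\F)\le s$ and $\F$ is not contained in a cover, then
\begin{equation}\label{layers}
|\F|\le\beta[s]\sigma+\sum_{a=2}^{k-1}T_a+|\K_k|,\qquad\text{where }\ T_a=[sa]^a\qb{n-a}{k-a},
\end{equation}
and also $|\K_k|\le T_k$. This already settles all but $s+2$ values of $n$.

\begin{thm}\label{explicit}
Let $n\ge(s+1)k+s+2$. If $\nu(\F)\le s$ and $\F$ is not contained in a cover, then $|\F|<0.99\,M$. In particular, Conjecture \ref{conj} holds in this range for every $q$.
\end{thm}

\begin{proof}
We have $[s]=\theta q^{s-1}(1-q^{-s})\ge\frac34\theta q^{s-1}$ and $a(sa-1)-(s-1)=(a-1)(sa+s-1)$. Together with \eqref{links} and $r\ge s+2$, this gives
\[
\frac{T_a}{[s]\sigma}\le\frac43\left(\theta q^{-s(k-a)-(r-s+1)}\right)^{a-1}\le\frac43\left(\frac14\right)^{a-1}.
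\]
Thus $T_2+\dots+T_k\le\frac49[s]\sigma$. Moreover $\beta\le\frac{17}{32}$ and $\omega\le2^{-7}$. By \eqref{coversize} and \eqref{layers},
\[
|\F|\le\left(\tfrac{17}{32}+\tfrac49\right)\tfrac{128}{127}M<0.99\,M.\qedhere
\]
\end{proof}

For smaller $n$ the bound $T_k$ is too weak, but the middle terms of \eqref{layers} remain small. Let $e(a)=a(sa-1)+(k-a)(m+r)$, so that $T_a\le\gamma\theta^aq^{e(a)}$. We have $q^{e(k)}=Q\le M$ and $q^{e(1)}\le[s]\sigma\le M/(1-\omega)$. Since $e$ is quadratic with leading coefficient $s$, for $2\le a\le k-1$ we get
\[
e(a)\le\max\{e(1),e(k)\}-s(a-1)(k-a)\le\max\{e(1),e(k)\}-s(k-2).
\]
Consequently, for every $r\ge0$, if $\nu(\F)\le s$ and $\F$ is not contained in a cover, then
\begin{equation}\label{top}
|\K_k|\ge|\F|-\beta[s]\sigma-\frac{\eta M}{1-\omega},\qquad\text{where }\ \eta=\gamma(k-2)\theta^{k-1}q^{-s(k-2)} .
\end{equation}

\section{Linear relations and heavy hyperplanes}\label{moments}

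Inequality \eqref{top} reduces the problem to the family $\K_k$. The bound $|\K_k|\le[m]^k$ has the same exponent as the size of a clique, but it loses a factor of order $\theta^k$, which is unbounded for every fixed field. In this section we remove this loss.

We shall repeatedly use the following observation.

\medskip
\noindent$(*)$\quad\emph{Let $\nu(\F)\le t$, let $A\in\F$, and let $U$ be a subspace. The members of $\F$ that lie in $U$ and do not meet $A$ project to a family of $k$-spaces of $U/(A\cap U)$ with matching number at most $t-1$.}
\medskip

Indeed, if the images of $t$ such members formed a matching, then their sum would be direct and would not meet $A$.

We also need the spectrum of the $q$-Kneser graph, in which two $k$-spaces of an $n$-space are adjacent if they do not meet (see \cite[Chapter 9]{gm}). For $n\ge2k$, the real functions on its vertices split into orthogonal eigenspaces $E_0,\dots,E_k$. Here $E_0$ consists of the constants, and $E_0+E_1$ is spanned by the indicators of the families of all $k$-spaces through a point. The eigenvalue on $E_j$ is
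\begin{equation}\label{eigen}
(-1)^jq^{\binom j2+k(k-j)}\qb{n-k-j}{k-j},
\end{equation}
and its absolute value decreases with $j$. The usual ratio bound now gives the case $r=0$, whose proof we include for completeness.

\begin{lemma}\label{perfect}
Let $t\ge0$ and $\nu(\F)\le t$. If $n=(t+1)k$, then $|\F|\le\qb{n-1}k$. If $n\ge(t+1)k$, then $|\F|<q^{-k}\qb nk$.
\end{lemma}

\begin{proof}
Put $x=q^k$ and $\alpha_t=(x^t-1)/(x^{t+1}-1)$. The first claim says that the density $\alpha$ of $\F$ is at most $\alpha_t$. This is trivial for $t=0$, so let $t\ge1$ and $\alpha>0$. By $(*)$ with $U=V$ and induction, at most an $\alpha_{t-1}$ fraction of the neighbours of any member of $\F$ lie in $\F$. By \eqref{eigen}, the least eigenvalue is $-\lambda$ times the degree, where $\lambda=(x-1)/(x(x^t-1))$. Hence $\alpha\alpha_{t-1}\ge\alpha^2-\lambda\alpha(1-\alpha)$, and so
\[
\alpha\le\frac{\alpha_{t-1}+\lambda}{1+\lambda}=\alpha_t.
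\]
The second claim follows by averaging over all $(t+1)k$-spaces, since $\alpha_t<1/x$.
\end{proof}

Call a family of $k$-spaces \emph{sparse} if every $i$-space, for $0\le i\le k$, lies in at most $[m]^{k-i}$ of its members. The family $\K_k$ and all its subfamilies are sparse. In a large sparse family a single point may lie in about $\theta^k$ times as many members as it would in a clique. The key fact is that this factor disappears in the second moment.

\begin{lemma}\label{second}
Let $\K$ be a sparse family with $|\K|\ge cQ$, where $0<c\le1$. Let $f$ be the distribution of a uniformly random nonzero vector of a uniformly random member of $\K$. Then
\[
\sum_vf(v)^2\le\frac\kappa c\,q^{-D},
\]
where $\kappa=30$ for all $q$, and $\kappa=2.2$ for $q\ge7$.
\end{lemma}

\begin{proof}
Put $N=q^k-1$ and $b=2q^k/N$. For $1\le a\le k$ let
\[
t_a=\frac bc\,q^{-D}\theta^{(k-a)/a},\qquad P_a=\{v:f(v)>t_a\}.
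\]
The numbers $t_a$ decrease with $a$. Since $f(v)\le[m]^{k-1}/(N|\K|)\le t_1$, the set $P_1$ is empty.

We claim that $f(P_a)<2q^{a-1}/N$ for every $a$. Suppose instead that $\varphi=f(P_a)\ge2q^{a-1}/N$. Count the pairs consisting of a member $A\in\K$ and an ordered $a$-tuple of linearly independent vectors in $A\cap P_a$. A given $A$ lies in at least $\max\{0,|A\cap P_a|-q^{a-1}\}^a$ pairs, and the average of $|A\cap P_a|$ is $\varphi N$. A given tuple lies in at most $[m]^{k-a}$ pairs. By convexity,
\[
|\K|\,(\varphi N/2)^a\le|P_a|^a\,[m]^{k-a}.
\]
It follows that
\[
\frac{\varphi}{|P_a|}\le\frac2N\left(\frac{[m]^{k-a}}{cQ}\right)^{1/a}\le t_a ,
\]
which contradicts the definition of $P_a$.

The sum $\sum_vf(v)^2$ is the expectation of $f(v)$ when $v$ is drawn from $f$. So the claim gives
\[
\sum_vf(v)^2\le t_k+\sum_{a=1}^{k-1}(t_a-t_k)f(P_{a+1})\le\frac bc\,q^{-D}(1+bS),
\]
where $S=\sum_{a=1}^{k-1}(\theta^{(k-a)/a}-1)q^{a-k}$. Since $\theta\le q$, the term with $a=1$ is at most $1$, and each other term is at most $q^{-(k-a)/2}$. Thus $S<3.5$ and $b\le8/3$, which gives $b(1+bS)<30$. For $q\ge7$ we have $b\le49/24$ and
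\[
S\le\sum_{j\ge1}(\theta^j-1)q^{-j}=\frac1{q-2}-\frac1{q-1}\le\frac1{30},
\]
so $b(1+bS)<2.2$.
\end{proof}

Now choose $A_1,\dots,A_j$ independently and uniformly from $\K$. Let $Z_j$ be the number of solutions of $v_1+\dots+v_j=0$ with $v_i\in A_i$, that is,
\[
Z_j=q^{jk-\dim(A_1+\dots+A_j)} .
\]
Then $Z_j=1$ if the $A_i$ form a matching, and $Z_j\ge q$ otherwise. As in Meshulam's argument for progression-free sets \cite{meshulam}, an excess of solutions forces a concentration on a hyperplane.

\begin{lemma}\label{first}
Let $\K$, $c$ and $\kappa$ be as in Lemma \ref{second}, and suppose that $\K$ lies in a space of dimension $n=m+k+r$. Let $\varepsilon>q^{-k}$, and assume that no hyperplane contains more than $\varepsilon|\K|$ members. Then for all $j\ge2$,
\[
\E Z_j\le1+q^{jk-n}\left(1+\frac{\kappa\,q^{r+1}\,\varepsilon^{j-2}}{c\,(1-q^{-k}/\varepsilon)^2}\right).
\]
\end{lemma}

\begin{proof}
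For a linear functional $y$, let $h(y)$ be the fraction of members of $\K$ on which $y$ vanishes. Exactly $q^{n-jk}Z_j$ functionals vanish on all of $A_1,\dots,A_j$, so
\begin{equation}\label{fourier}
\E Z_j=q^{jk-n}\Big(1+\sum_{y\ne0}h(y)^j\Big).
\end{equation}
The average of $h$ over $y\ne0$ is $g=(q^{n-k}-1)/(q^n-1)<q^{-k}$. Since $Z_2=|A_1\cap A_2|$, we have $\E Z_2=1+(q^k-1)^2\sum_vf(v)^2$. Also $(q^n-1)g^2\ge q^{n-2k}-1$. Hence \eqref{fourier} with $j=2$ and Lemma \ref{second} give
\[
\sum_{y\ne0}(h(y)-g)^2=q^{n-2k}\,\E Z_2-1-(q^n-1)g^2\le q^n\sum_vf(v)^2\le\frac\kappa c\,q^{r+1}.
\]
Next we use the identity
\[
x^j=g^j+jg^{j-1}(x-g)+(x-g)^2\sum_{i=0}^{j-2}(i+1)g^ix^{j-2-i}.
\]
For $0\le x\le\varepsilon$ the last sum is at most $\varepsilon^{j-2}(1-g/\varepsilon)^{-2}$. Substitute $x=h(y)$ and add over all $y\ne0$. The linear terms cancel, and the constant terms contribute $(q^n-1)g^j<q^{n-jk}$. The lemma now follows from \eqref{fourier}.
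\end{proof}

We can now prove the first half of Theorem \ref{main}.

\begin{thm}\label{large}
Conjecture \ref{conj} holds whenever $q\ge7$.
\end{thm}

\begin{proof}
Fix $q\ge7$ and $k\ge2$. Take a counterexample $\F$ with $s$ minimal and, subject to this, with $n$ minimal. Then $s\ge2$ by the Erd\H{o}s--Ko--Rado theorem for vector spaces, and $r\ge1$ by Lemma \ref{perfect}. Since $|\F|>M\ge M(n-1,s)$, the family $\F$ is contained neither in a cover nor in a hyperplane.

Let $\K=\K_k$ be given by Lemma \ref{peeling}. We have $\omega\le7^{-4}$, $\beta\le8/49$ and $\eta\le1/30$. By \eqref{coversize} and \eqref{top},
\[
|\K|\ge0.8\,M\ge0.8\,Q .
\]

Let $H$ be a hyperplane, and choose $A\in\F$ that is not contained in $H$. Then $A\cap H$ has dimension $k-1$. As $\K$ is sparse, the number of members of $\K$ that meet $A\cap H$ is at most
\[
[k-1][m]^{k-1}\le\theta^kq^{k-1-m}Q\le(\theta/q)^kQ/q<0.004\,M .
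\]
The other members of $\K$ inside $H$ project to $H/(A\cap H)$, which has dimension $n-k$. By $(*)$ and the minimality of $s$, there are at most $q^{k(k-1)}M(n-k,s-1)$ of them. For the two terms in $M(n-k,s-1)$ we have
\[
q^{k(k-1)}\qb{m-1}k\le q^{-k}\qb Dk
\qquad\text{and}\qquad
q^{k(k-1)}[s-1]\qb{n-k-1}{k-1}\le[s-1]\sigma\le\frac{[s]\sigma}q ,
\]
and by \eqref{coversize} both bounds are less than $0.143\,M$. So $H$ contains fewer than $0.15\,M<0.19\,|\K|$ members of $\K$.

Apply Lemma \ref{first} with $j=s+1$, $c=0.8$, $\kappa=2.2$ and $\varepsilon=0.19$. Since $q^{-k}\le1/49$, we have $(1-q^{-k}/\varepsilon)^{-2}<1.26$. Therefore
\[
\E Z_{s+1}\le1+q^{-r}+2.75\cdot1.26\cdot0.19^{s-1}\,q<\frac87+\frac{2q}3<q .
\]
Some $s+1$ members of $\K$ thus have $Z_{s+1}=1$ and form a matching. This contradiction completes the proof.
\end{proof}

\section{Hilton--Milner type results}\label{himi}

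In this section we prove Theorem \ref{stability}. Our aim is to find a $D$-space in which $\F$ is reasonably dense. The next lemma shows that such a space must contain all of $\F$.

\begin{lemma}\label{local}
Let $\nu(\F)\le s$, and let $U$ be a $D$-space that does not contain every member of $\F$. Then $U$ contains at most $(q^{-k}+q^{-(s-1)k})\qb Dk$ members of $\F$.
\end{lemma}

\begin{proof}
Choose $A\in\F$ that is not contained in $U$, so that $\dim(A\cap U)\le k-1$. The fraction of the $k$-spaces of $U$ that meet $A$ is at most $[k-1][k]/[D]\le q^{-(s-1)k}$. The remaining $k$-spaces of $U$ project evenly onto the $k$-spaces of $U/(A\cap U)$, and this quotient has dimension at least $sk$. By $(*)$ and Lemma \ref{perfect}, less than a $q^{-k}$ fraction of them belong to $\F$.
\end{proof}

When $q^k$ is large, we find $U$ by passing to one hyperplane after another.

\begin{lemma}\label{increment}
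For every $c_0>0$ the following holds once $q^k$ is sufficiently large, uniformly in $s$. Let $\K$ be a sparse family in a space of dimension $n=m+k+r$, where $r\ge0$. Suppose that $\nu(\K)\le s$ and $|\K|\ge cQ$, with $c_0\le c\le1$. Then some hyperplane contains at least $(c/480)^{1/(s-1)}|\K|$ members of $\K$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the larger of $2q^{-k}$ and the maximum fraction of $\K$ contained in a hyperplane. It suffices to show that $\varepsilon^{s-1}\ge c/480$, since this forces $\varepsilon>2q^{-k}$ when $q^k$ is large. By Lemma \ref{first},
\begin{equation}\label{relations}
\E Z_{s+1}\le1+q^{-r}+120\,q\,\varepsilon^{s-1}/c .
\end{equation}
We always have $Z_{s+1}\ge q$, and $q-1-q^{-r}\ge q/4$ unless $q=2$ and $r=0$. So only this last case remains, and there it is enough to prove that $\E Z_{s+1}\ge5/2$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in $s$ and in $c\ge c_0$.

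By Lemma \ref{first} with $j=s$, the probability that $A_1,\dots,A_s$ do not form a matching is at most $\E Z_s-1\le2^{-k}(1+240/c)=o(1)$. Hence, with probability $1-o(1)$, the members $A_1,\dots,A_{s-1}$ form a matching whose sum $W$ meets only an $o(1)$ fraction of $\K$. Fix such an outcome. Let $\mu$ be the distribution of the image in $V/W$ of a random member of $\K$ that does not meet $W$.

The space $V/W$ has dimension $2k$, and any two $k$-spaces in the support of $\mu$ meet. Let $\rho$ be the density of $\mu$ with respect to the uniform probability measure on the $k$-spaces of $V/W$, and take norms with respect to that measure. Each image has at most $2^{(s-1)k^2}$ preimages, so
\[
\|\rho\|^2\le\max\rho\le\qb{2k}k\cdot\frac{2\cdot2^{(s-1)k^2}}{cQ}\le\frac{2^{k+3}}c .
\]
Write $\rho=1+\rho_1+\dots+\rho_k$ with $\rho_j\in E_j$. By \eqref{eigen}, the eigenvalue on $E_j$ divided by the degree is $(-1)^j2^{\binom j2-jk}$. The support of $\mu$ spans no edge of the $q$-Kneser graph, and therefore
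\[
0\ge1-2^{-k}\|\rho_1\|^2-2^{3-3k}\|\rho\|^2 .
\]
Thus $\|\rho_1\|^2\ge(1-o(1))2^k$.

Now consider the matrix whose $(X,X')$ entry is the number of common points of the $k$-spaces $X$ and $X'$ of $V/W$. It is the Gram matrix of their incidence vectors. Its eigenvalues are $[k]\qb{2k-1}{k-1}$ on $E_0$, $\qb{2k-1}{k-1}-\qb{2k-2}{k-2}=2^{k-1}\qb{2k-2}{k-1}$ on $E_1$, and $0$ on the other eigenspaces. After division by $\qb{2k}k$, the first two become $1-o(1)$ and $(1+o(1))2^{-k}$. Since $q=2$, for independent $X,X'$ with distribution $\mu$ we obtain
\[
\E|X\cap X'|=1+(1-o(1))+(1+o(1))2^{-k}\|\rho_1\|^2\ge3-o(1).
\]
If $A_s$ and $A_{s+1}$ do not meet $W$ and have images $X$ and $X'$, then $Z_{s+1}=|X\cap X'|$. Hence $\E Z_{s+1}\ge3-o(1)$, as required.
\end{proof}

When $q^k$ is bounded and $s$ is large, we argue differently. We use Rado's theorem \cite{rado}: finite sets of vectors $X_0,\dots,X_s$ have linearly independent representatives if and only if $\bigcup_{i\in I}X_i$ spans a space of dimension at least $|I|$ for every set $I$ of indices.

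\begin{lemma}\label{many}
Fix $q$ and $k$, and let $s$ be sufficiently large. Let $\nu(\F)\le s$, and suppose that the family $\K_k$ from Lemma \ref{peeling} has at least $0.4\qb Dk$ members. Then some $D$-space contains at least $0.3\qb Dk$ of them.
\end{lemma}

\begin{proof}
By Lemma \ref{peeling}(iii) we can assign to every $A\in\K_k$ a $(k-1)$-space $T(A)\subset A$, using at most $[m]^{k-1}$ different spaces in total. Fix an integer $t$ with $\theta^{k-1}q^{-t}\le0.04$. Discard every member $A$ for which $T(A)$ is assigned to fewer than $q^{m-1-t}$ members. At most $0.04\,Q$ members are lost, so the remaining family $\K'$ has size at least $0.36\qb Dk$.

For $A\in\K'$, let $L(A)$ be the sum of all members assigned to $T(A)$. These members give at least $q^{m-1-t}$ distinct points of $L(A)/T(A)$. Hence $\dim L(A)\ge k-1+m-t=D-t$.

Suppose that the lemma fails. Then no space of dimension at most $D$ contains more than $5/6$ of $\K'$. Choose $A_0,\dots,A_s$ independently and uniformly from $\K'$, and write $T_i'=T(A_i)$ and $L_i=L(A_i)$. Split the indices into $t+1$ blocks of nearly equal size. We claim that the following two events have probability tending to $1$ as $s\to\infty$.
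\begin{itemize}
\item[(a)] The spaces $T_0',\dots,T_s'$ form a matching.
\item[(b)] For every block, the sum of the corresponding spaces $L_i$ has dimension greater than $D$.
\end{itemize}
For (a), the space $T_0'+\dots+T_{i-1}'$ has dimension at most $m-s$. By sparseness, $A_i$ meets it with probability at most $[m-s][m]^{k-1}/|\K'|=O(q^{-s})$, and we take a union bound over $i$. For (b), expose the indices of a block one at a time. The first space $L_i$ has dimension at least $D-t$. While the sum has dimension at most $D$, each new index enlarges it with probability at least $1/6$, because $A_i\subseteq L_i$. Only $t+1$ enlargements are needed, and the size of the block tends to infinity.

Fix an outcome satisfying (a) and (b). Put $Y=T_0'+\dots+T_s'$, so that $\dim Y=D-s$. From each member $B$ assigned to $T_i'$ take a vector of $B\setminus T_i'$, and let $X_i$ be the set of images of these vectors in $V/Y$. Then $X_i$ spans $(L_i+Y)/Y$, which has dimension at least $s-t$. So Rado's condition holds for $|I|\le s-t$. A larger set $I$ misses at most $t$ indices and therefore contains a block. In that case (b) shows that the span has dimension at least $s+1$.

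The independent representatives given by Rado's theorem correspond to $s+1$ members of $\F$ whose sum has dimension $(D-s)+(s+1)=(s+1)k$. These members form a matching, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Suppose that $|\F|>0.99\,M$ and that $\F$ is not contained in a cover. We show that it is contained in a clique. By Theorem \ref{explicit}, $r\le s+1$. Both $\omega$ and $\eta$ tend to $0$ as $q^{sk}\to\infty$. Indeed, $\omega\le q^{-s(k-1)}$ and $\eta\le8(k-2)q^{-(s-1)(k-2)}$, where $(s-1)(k-2)\ge sk/6$ for $k\ge3$. We shall also use the bound
\begin{equation}\label{smallcover}
[s]\sigma\le8q^{e(1)}=8q^{(k-1)(r-s+1)}Q .
\end{equation}
Put $c_0=2400^{-16}$. Choose $C_1>8/c_0$ so that Lemma \ref{increment} applies with this $c_0$ whenever $q^k\ge C_1$.

First assume that $q^k\ge C_1$. If $r\ge1$, then $\beta\le3/4$. If $r=0$, then $[s]\sigma=o(M)$ by \eqref{smallcover}. In both cases \eqref{top} gives $|\K_k|\ge M/5\ge Q/5$, provided that $C$ is large.

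Apply Lemma \ref{increment} $r+1$ times, each time keeping only the members that lie in the hyperplane found. After $i$ steps at least $480\,x_iQ$ members remain, where $x_0=1/2400$ and $x_{i+1}=x_i^{s/(s-1)}$. Since $i\le s+2$ and $(s/(s-1))^{s+2}\le16$, we have $x_i\ge c_0$ throughout, so every application is valid. We arrive at a $D$-space that contains at least $c_0Q>2q^{-k}\qb Dk$ members of $\F$. By Lemma \ref{local} it contains all of $\F$.

Now assume that $q^k<C_1$. There are finitely many such pairs $(q,k)$, so by taking $C$ large we may assume that $s$ is as large as we wish. If $r\ge3$, then $\beta\le9/16$. If $r\le2$, then $[s]\sigma=o(M)$ by \eqref{smallcover}. Hence \eqref{top} gives $|\K_k|\ge0.4\,M$. By Lemma \ref{many}, some $D$-space contains at least $0.3\qb Dk$ members of $\F$. For large $s$ we have $q^{-k}+q^{-(s-1)k}<0.3$, so Lemma \ref{local} again shows that this space contains all of $\F$.
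\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $q\ge7$ is Theorem \ref{large}, and the cases $k=1$ and $s=1$ were discussed in the introduction. For $k,s\ge2$, Theorem \ref{stability} implies the conjecture whenever $q^{sk}\ge C$. This leaves finitely many triples $(q,k,s)$. For each of them, Theorem \ref{explicit} leaves finitely many values of $n$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item A counterexample to Conjecture \ref{conj} would have to satisfy $q\le5$, $q^{sk}<C$ and $(s+1)k<n\le(s+1)k+s+1$. The constant $C$ given by our proof is far too large for a direct check of these cases. Sharper estimates in Section \ref{moments} may well lower the bound $q\ge7$, but the smallest cases over $\mathbb F_2$ seem to need another idea.

\item Taking annihilators turns Theorem \ref{main} into an intersection theorem. A family of $k$-spaces has no matching of size $s+1$ exactly when any $s+1$ of their annihilators have a common subspace of dimension $r+1$. It would be interesting to solve the general problem in which the sum of any $s+1$ members has dimension at most a given number $d$. We have treated $d=(s+1)k-1$.

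\item Our argument does not carry over to sets. It uses the fact that the intermediate terms $T_a$ are smaller than the extremal size by a power of $q$. For sets with $n$ close to $(s+1)k$ and $k$ large, the corresponding intermediate constructions contain a positive fraction of all $k$-sets, and there is no such gap.

\item One can also ask for a rainbow version. Suppose that each of $s+1$ families has more than $M(n,s)$ members. Must there be a matching with one member from each family? Identity \eqref{fourier} extends to different families, but the induction in Section \ref{moments} and the peeling in Lemma \ref{peeling} would need to be modified.
\end{itemize}

\end{document}
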